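\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Pairwise generation in composite degree]{On pairwise generating sets
of the alternating group of composite degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma(A_n)$ be the least number of proper subgroups needed to cover the
alternating group $A_n$, and let $\omega(A_n)$ be the greatest number of
elements any two of which generate $A_n$. Fumagalli, Garonzi and Gheri showed
that $\sigma(A_n)/\omega(A_n) \to 1$ as $n \to \infty$ through the composite
numbers. We give a short proof in which one counting argument serves for all
composite degrees. Moreover, we show that for even degrees the classification
of finite simple groups can be avoided.
\end{abstract}

\maketitle

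\section{Introduction}

Let $G$ be a finite noncyclic $2$-generated group. A subset of $G$ is
\emph{pairwise generating} if any two distinct elements of it generate $G$, and
$\omega(G)$ denotes the greatest size of such a subset. The \emph{covering
number} $\sigma(G)$ is the least number of proper subgroups with union $G$. Two
elements of a proper subgroup never generate $G$, so $\omega(G) \leq \sigma(G)$.

S.~Blackburn \cite{B} showed that equality holds for $S_n$ when $n$ is large and
odd, and for $A_n$ when $n$ is large and $n \equiv 2 \pmod 4$. L.~Stringer
\cite{stringer} made these results explicit. Blackburn also conjectured that
$\sigma/\omega$ tends to $1$ over the nonabelian finite simple groups.
Symmetric groups of even degree were treated in \cite{FGM}, and F.~Fumagalli,
M.~Garonzi and P.~Gheri \cite[Theorem 1]{FGG} obtained the following theorem, of
which we give a new proof.

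\begin{teor} \label{main}
As $n$ tends to infinity through the composite numbers,
$$\frac{\sigma(A_n)}{\omega(A_n)} \longrightarrow 1.$$
\end{teor}

The proof in \cite{FGG} quotes the case $n \equiv 2 \pmod 4$ and divides the
other degrees into four cases. It uses Haxell's theorem on independent
transversals \cite{haxell}, the classifications of primitive groups containing
an element with few cycles \cite{jones,GMPS}, an estimate of Mar\'oti
\cite{maroti}, and four lemmas on orders of wreath products, one of them quoted
from \cite{stringer}.

We keep the permutations and the kinds of coverings used in
\cite{B,FGG,maroti}, but argue differently. An asymptotic statement does not
require a full transversal, so the Caro--Wei bound, proved below in three
lines, can replace Haxell's theorem. This bound refines Tur\'an's theorem, which
was applied to $\omega(G)$ in \cite{LS} and \cite{FGM} to get linear lower
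bounds for $\omega(A_n)$. A single elementary inequality
(Lemma~\ref{wreath}) replaces the four lemmas, whatever the factorization of
$n$. Finally, we count pairs of permutations, so we never have to determine
which transitive subgroups contain a given element.

The proof is complete at the end of Section~\ref{s:main}. The only result it
quotes is Babai's general bound for primitive groups (Theorem~\ref{babai}).
Like \cite{jones,GMPS}, that bound depends on the classification of finite
simple groups. Section~\ref{s:free} is an optional complement which removes
this dependence for even $n$. We do not consider the second result of
\cite{FGG}, the exact value of $\sigma(A_n)$ for $n \equiv 3 \pmod{18}$.

\section{Technical lemmas}

Throughout, $n$ is a sufficiently large composite number, $p$ is its least prime
divisor (possibly $2$), and $q := n/p$, so that $p \leq \sqrt n \leq q$. Fixed
points count as cycles. For a divisor $m$ of $n$ with $1<m<n$, let
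$\mathcal{P}_m$ be the set of partitions of $\Omega := \{1,\ldots,n\}$ into $m$
blocks of equal size. The stabilizer in $S_n$ of such a partition has order
$$w_m := (n/m)!^m \, m!,$$
and $|\mathcal{P}_m| = n!/w_m$. Put $\eta := (2/3)^{\sqrt n/2}$.

\begin{lemma} \label{wreath}
If $m$ divides $n$ and $p<m<n$, then $w_m \leq \eta\, w_p$.
\end{lemma}

\begin{proof}
Let $d := n/m$. Then $2 \leq d < q$, $m \leq q$ and $p(q-d) = d(m-p)$. Write
$q! = d!\,\gamma^{q-d}$, so that $\gamma$ is the geometric mean of
$d+1,\ldots,q$. We have $\gamma \geq d+1$ and $\gamma \geq q!^{1/q} \geq q/e$.
Using $m!/p! \leq q^{m-p}$ and $d! \leq ((d+1)/2)^d$, we get
$$\frac{w_m}{w_p} = \frac{d!^{m-p}}{\gamma^{p(q-d)}} \cdot \frac{m!}{p!}
\leq \left( \frac{d!\,q}{\gamma^d} \right)^{m-p}
\leq \left( \frac{(d+1)\,q^{1/d}}{2\gamma} \right)^{d(m-p)}.$$
If $d \geq q^{1/4}$, the last fraction is at most $q^{1/d}/2 = 1/2+o(1)$. If
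$d<q^{1/4}$, it is at most $q^{1/4}q^{1/2}/(q/e) = o(1)$. So it is at most $2/3$
for large $n$, uniformly in $m$. Its exponent is
$d(m-p) = n(1-p/m) \geq n/(p+1) \geq \sqrt n/2$.
\end{proof}

\begin{teor}[Babai \cite{babai}; see also {\cite[Section 1]{EV}}] \label{babai}
For large $n$, at most $n^{\sqrt n}\, n!$ pairs $(x,y) \in S_n \times S_n$
generate a primitive group not containing $A_n$.
\end{teor}

Any bound of the form $C^n n!$ with $C$ constant would be enough for us. Such a
bound only expresses that these groups are small and few. Indeed, they have
order less than $4^n$ \cite{PS} and form at most $n^{O(\log n)}$ conjugacy
classes \cite{PySh}, and the conjugates of a subgroup $H$ contain at most
$|S_n:H|\,|H|^2 = n!\,|H|$ pairs.

Call a pair $(x,y) \in S_n \times S_n$ \emph{exceptional} if
$\langle x,y \rangle$ is transitive, does not contain $A_n$, and preserves no
member of $\mathcal{P}_p$. The next lemma is a variant of the double count in
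\cite[Lemma 4]{B}.

\begin{lemma} \label{count}
If $x \in S_n$ has at most two cycles, then there are at most $n^3 \eta\, w_p$
elements $y$ such that $(x,y)$ is exceptional.
\end{lemma}

\begin{proof}
An exceptional pair generating an imprimitive group preserves a member of
$\mathcal{P}_m$ for some $m$ with $p<m<n$. By Lemma~\ref{wreath}, each $m$
accounts for at most $|\mathcal{P}_m|\,w_m^2 = n!\,w_m \leq n!\,\eta\, w_p$ pairs.
By Theorem~\ref{babai}, the primitive groups also account for at most
$n!\,\eta\, w_p$ pairs, because $w_p \geq q!^p \geq (\sqrt n/e)^n$. So there are at
most $n \cdot n!\,\eta\, w_p$ exceptional pairs in all.

A permutation commuting with $x$ is determined by the images of one point from
each cycle of $x$. Hence $x$ has at least $n!/n^2$ conjugates in $S_n$. Each of
them is the first entry of the same number of exceptional pairs, and the result
follows.
\end{proof}

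\section{Proof of Theorem \ref{main}} \label{s:main}

A set of vertices of a graph is \emph{independent} if it contains no edge. We
recall the Caro--Wei bound with its standard proof, as in \cite{AS}.

\begin{lemma}[Caro \cite{caro}, Wei \cite{wei}] \label{cw}
A finite graph has an independent set of size at least $\sum_x 1/(1+\deg x)$,
where $x$ runs over the vertices.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random, and keep those which precede all their
neighbours. They form an independent set, and $x$ is kept with probability
$1/(1+\deg x)$. So the expected size of this set is the stated sum.
\end{proof}

\begin{prop} \label{lower}
Let $C(\Delta)$, for $\Delta$ in an index set $\mathcal{S}$, be pairwise
disjoint subsets of $A_n$ consisting of permutations with at most two cycles.
Suppose that
\begin{enumerate}
\item[(a)] $|C(\Delta)| \geq w_p/n^2$ for every $\Delta \in \mathcal{S}$;
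\item[(b)] if $x \in C(\Delta)$ and $y \in C(\Delta')$ with
$\Delta \neq \Delta'$, then $\langle x,y \rangle$ is transitive and preserves no
member of $\mathcal{P}_p$.
\end{enumerate}
Then $\omega(A_n) \geq |\mathcal{S}|/(1+n^5\eta) = (1-o(1))\,|\mathcal{S}|$.
\end{prop}

\begin{proof}
Take the union of the sets $C(\Delta)$ as vertex set, and join two distinct
vertices if they do not generate $A_n$. Independent sets are then pairwise
generating. By (b), a neighbour of $x \in C(\Delta)$ either lies in $C(\Delta)$ or
forms an exceptional pair with $x$. Lemma~\ref{count} and (a) give
$$1+\deg x \leq |C(\Delta)| + n^3\eta\, w_p \leq (1+n^5\eta)\,|C(\Delta)|.$$
Thus each $C(\Delta)$ contributes at least $1/(1+n^5\eta)$ to the sum in
Lemma~\ref{cw}.
\end{proof}

Since $\omega(A_n) \leq \sigma(A_n)$, it remains to find sets as in
Proposition~\ref{lower} for which $\sigma(A_n) \leq (1+o(1))\,|\mathcal{S}|$. We
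cover $A_n$ by stabilizers of nontrivial subsets and partitions. These are proper
subgroups, as $A_n$ is primitive.

\subsection{Case $n$ odd}

Let $\mathcal{S} := \mathcal{P}_p$, and let $C(\Delta) \subseteq A_n$ be the set of
$n$-cycles preserving the partition $\Delta$. An $n$-cycle $x$ is transitive and
preserves exactly one member of $\mathcal{P}_p$, namely the set of orbits of
$\langle x^p \rangle$. This gives disjointness and (b). By symmetry
$|C(\Delta)| = (n-1)!/|\mathcal{P}_p| = w_p/n$, which gives (a).

An element which is not an $n$-cycle stabilizes a nonempty proper subset of
$\Omega$. Therefore $\sigma(A_n) \leq |\mathcal{P}_p| + 2^n$. By Stirling's formula,
$$\log |\mathcal{P}_p| = \log n! - p \log q! - \log p! = n \log p + O(p \log n).$$
As $3 \leq p \leq \sqrt n$, we get $|\mathcal{P}_p| \geq 3^{n-o(n)}$, so
$2^n = o(|\mathcal{P}_p|)$. Hence
$\omega(A_n) \sim \sigma(A_n) \sim |\mathcal{P}_p|$.

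\subsection{Case $n$ even} \label{s:even}

Here $p=2$. Let $\mathcal{S}$ be the family of subsets of $\Omega$ of odd size less
than $n/2$. Let $C(\Delta) \subseteq A_n$ be the set of permutations with exactly
two cycles, one on $\Delta$ and one on $\Omega \setminus \Delta$. These sets are
disjoint, and (a) holds because, with $a := |\Delta|$,
$$|C(\Delta)| = \frac{a!\,(n-a)!}{a(n-a)} \geq \frac{4\,(n/2)!^2}{n^2}
\geq \frac{w_2}{n^2}.$$
The only nonempty proper subsets stabilized by $x \in C(\Delta)$ are $\Delta$ and
its complement, which gives the transitivity in (b). Also $x$ stabilizes no set
of size $n/2$ and, having odd order, cannot interchange two such sets. So it
preserves no member of $\mathcal{P}_2$, and (b) holds.

An element with a cycle of odd length other than $n/2$ stabilizes a member of
$\mathcal{S}$. Any other element has a cycle of length $n/2$ or has only cycles of
even length. In both cases it preserves a member of $\mathcal{P}_2$ (in the second
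case, colour the points of each cycle alternately). Therefore
$\sigma(A_n) \leq |\mathcal{S}| + |\mathcal{P}_2|$.

The subsets of odd size form $2^{n-2}$ complementary pairs, so
$2^{n-2} - |\mathcal{P}_2| \leq |\mathcal{S}| \leq 2^{n-2}$. Since
$|\mathcal{P}_2| = \frac12 \binom{n}{n/2} = O(2^n/\sqrt n)$, we obtain
$\omega(A_n) \sim \sigma(A_n) \sim 2^{n-2}$. Theorem~\ref{main} is proved. \qed

\section{Even degree without the classification} \label{s:free}

For even $n$, Theorem~\ref{babai} can be replaced by the following elementary
bound, also due to Babai \cite[Theorems 5.3A and 5.4A]{DM}: \emph{in a primitive
group of degree $n$ not containing $A_n$, every nonidentity element moves at least
$(\sqrt n-1)/2$ points.} The next statement is covered by \cite{GMPS} if one
allows the classification. Our proof adapts the minimal overlap argument behind
the classical theorems of Jordan and Marggraf.

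\begin{prop} \label{twocycles}
Let $n$ be large and let $x \in S_n$ have exactly two cycles, of lengths
$a,b \geq n/3$ with $g := \gcd(a,b) \leq n^{1/5}$. Then every primitive group $H$
containing $x$ contains $A_n$.
\end{prop}

\begin{proof}
Let $\Delta$ and $\Lambda$ be the orbits of $x$, of sizes $a$ and $b$. Then
$u := x^b$ has support $\Delta$, on which it has $g$ cycles of length $a/g$.
Likewise $v := x^a$ has support $\Lambda$, on which it has $g$ cycles of length
$b/g$.

Choose $h \in H$ so that $D := \Delta \setminus \Delta^h$ is nonempty and as small as
possible. For $t \in \langle u \rangle$ we have
$\Delta^{ht} \setminus \Delta^h = D \setminus D^t$. By minimality this set is empty or
has size $|D|$, so $D^t$ equals $D$ or is disjoint from it. Hence $D$ meets each
cycle of $u$ in at most one orbit of the stabilizer of $D$ in $\langle u \rangle$.
Thus $|D| = js$, where $j \leq g$ and $s$, the order of this stabilizer, divides
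$a/g$. The same argument, applied to $v$ and the set $\Delta^h \setminus \Delta$ of
size $|D|$, gives $|D| = j's'$ with $j' \leq g$ and $s' \mid b/g$. As $s$ and $s'$ are
coprime, $s$ divides $j'$, and so $|D| \leq g^2$.

The supports of $u$ and $v^h$ intersect in $D$. So $[u,v^h]$ fixes every point
outside $D \cup D^u \cup D^{v^h}$, and moves at most $3n^{2/5}$ points. If it were
trivial, $u$ would stabilize $\Lambda^h$ and hence $D$, which is impossible since
$0<|D| \leq g^2 < a/g$. The bound quoted above now gives $H \geq A_n$.
\end{proof}

In Subsection~\ref{s:even}, let $\mathcal{S}'$ consist of those
$\Delta \in \mathcal{S}$ with $|\Delta| \geq n/3$ and $\gcd(|\Delta|,n) \leq n^{1/5}$.
Only $o(2^n)$ subsets have size less than $n/3$. By unimodality of the binomial
coefficients, at most $2^n/g + \binom{n}{n/2}$ subsets have size divisible by a
given $g$. Summing over the $n^{o(1)}$ divisors $g>n^{1/5}$ of $n$ shows that
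$|\mathcal{S}'| \sim 2^{n-2}$.

By Proposition~\ref{twocycles}, an exceptional pair $(x,y)$ with
$x \in C(\Delta)$ and $\Delta \in \mathcal{S}'$ generates an imprimitive group. For
such $x$, the proof of Lemma~\ref{count} does not need Theorem~\ref{babai}.
Applying Proposition~\ref{lower} to $\mathcal{S}'$ therefore proves
Theorem~\ref{main} for even $n$ without the classification.

\end{document}
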